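# Entanglement phase transitions in finite open quantum systems: A matter of purification and memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a driven four-spin chain have suggested that rare fluctuations of the time-averaged entanglement show phase coexistence and hysteresis. Here we prove that the maximally driven XXZ chain of every even length $L\ge4$ has, for sufficiently weak hopping, a true first-order transition, and that the hysteresis survives at infinite time. Starting from a Bell pair between two polarised domains, the transition occurs at the bias $-\Gamma/\ln2$ and the entanglement jumps by $\ln2$, to leading order in the hopping. Here $\Gamma$ is an explicit domain-wall decay rate. Random initial states also undergo a first-order transition on this scale, whereas states of definite particle number do not. The proof rests on a general result for irreducible jump processes in finite dimension: singularities and memory of the initial state require fluctuations whose probability decays at least as fast as the process purifies.

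---

The thermodynamics of trajectories treats time as a volume, and detects dynamical phases through singularities of a free energy. For quantum jump counts, this free energy is the leading eigenvalue of a tilted Lindblad generator [2]. Entanglement is a nonlinear function of the conditional state, so its fluctuations are instead governed by a Markov process on the continuum of pure states [3].

Carollo and Pérez-Espigares [1] introduced a cloning algorithm for such observables. For a boundary-driven chain of four spins they found a sharp crossover between a weakly and a highly entangled regime, at a position that depends on the initial state. Their simulations used finite times and populations. They could not decide whether the crossover is a singularity, or whether the hysteresis is transient.

Later work has developed tensor-network methods for biased measurement records [4] and physical realisations of certain nonlinear biases [5]. The closest rigorous result is due to Benoist, Hautecœur and Pellegrini [6]. For discrete-time trajectories, they prove that the free energy is analytic near zero bias, with no control on the size of that neighbourhood.

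Here we give an explicit criterion for analyticity, and show that memory of the initial state sets in discontinuously. We then establish the transition and the hysteresis for driven chains of every even length $L\geq4$ at weak hopping. In these chains the general bound is asymptotically attained. All proofs are in the Supplemental Material.

***Quantum trajectories—*** Consider a finite-dimensional Hilbert space $\mathcal H$ and the generator

$$\mathcal L\rho=-iH_{\rm eff}\rho+i\rho H_{\rm eff}^\dagger+\sum_\mu J_\mu\rho J_\mu^\dagger,\qquad H_{\rm eff}=H-\frac i2\sum_\mu J_\mu^\dagger J_\mu .$$

It is *irreducible* if $H_{\rm eff}$ and the $J_\mu$ have no nontrivial common invariant subspace. In that case every density matrix converges to a unique stationary state of full rank [7].

A record $\omega$ lists the times and types of the jumps in $[0,t]$. With $V_t=e^{-iH_{\rm eff}t}$, it defines the operator

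$$W=V_{t-t_k}J_{\mu_k}\cdots J_{\mu_1}V_{t_1},\qquad \int d\omega\,W^\dagger W=1 .$$

Starting from $\psi$, the record has probability density $\|W\psi\|^2$, and the final state is $\psi_t=W\psi/\|W\psi\|$.

Write $\|\psi\wedge\phi\|^2=\|\psi\|^2\|\phi\|^2-|\langle\psi|\phi\rangle|^2$. On unit vectors, $D(\psi,\phi)=\|\psi\wedge\phi\|$ is the trace distance. As in [8,9], we measure purification by the contraction of areas. For a subspace $\mathcal K$, set

$$p_t(\mathcal K)=\sup\int d\omega\,\|W\psi\wedge W\phi\|,\qquad g(\mathcal K)=-\limsup_{t\to\infty}\frac1t\ln p_t(\mathcal K),$$

where the supremum runs over orthonormal pairs in $\mathcal K$. The function $p_t=p_t(\mathcal H)\le1$ is submultiplicative. We call $g=g(\mathcal H)\le g(\mathcal K)$ the *purification rate*. It does not depend on any observable.

***Statistics of time-integrated observables—*** Let $f$ be a real Hölder-continuous function of the state. Entanglement entropies qualify, by Fannes' inequality. Define

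$$O_\tau=\int_0^\tau f(\psi_t)\,dt,\qquad \mathcal Z_\tau(s,\psi)=\mathbb E_\psi\, e^{-sO_\tau}.$$

For an initial law $\nu$, and for a nonempty closed set $A$ of states that trajectories cannot leave, the free energies are

$$\theta_\nu(s)=\limsup_{\tau\to\infty}\frac1\tau\ln\int\mathcal Z_\tau\,d\nu,\qquad \theta_A(s)=\lim_{\tau\to\infty}\frac1\tau\ln\sup_A\mathcal Z_\tau .$$

Both are convex, and the second limit exists by submultiplicativity. To either we associate the *cost*

$$I(s)=s\theta'(s)-\theta(s),$$

with the one-sided derivative taken away from $s=0$. It is the Legendre rate function evaluated at the fluctuation $O_\tau/\tau=-\theta'(s)$.

***Purification barrier—*** Our first result compares these two rates.

**Theorem 1.** *Let the process be irreducible, and suppose $I_A(s)<g$.*

*(a) The function $\theta_A$ is real-analytic near $s$. The quantity $e^{-\tau\theta_A(s)}\mathcal Z_\tau(s,\psi)$ lies between two positive constants, uniformly in $\tau\ge0$ and $\psi\in A$.*

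*(b) Every initial law satisfies $\liminf_\tau\tau^{-1}\ln\int\mathcal Z_\tau\,d\nu\ge\theta_A(s)$.*

*(c) Let $\nu$ be supported in a subspace $\mathcal K$ spanned by states of $A$; the choice $\mathcal K=\mathcal H$ is always allowed. If $\theta_\nu(s)>\theta_A(s)$, then $I_\nu(s)\ge g(\mathcal K)$.*

Taking for $A$ the set of all states gives an explicit window. Since $I_A(s)\le|s|(\max f-\min f)$, all initial laws share one analytic free energy for

$$|s|<\frac{g}{\max f-\min f}.$$

Taking a smaller $A$ constrains hysteresis. If $\theta_\nu$ leaves $\theta_A$ at a point $s_c$ where $I_A(s_c)<g$, the cost must jump. The transition is therefore of first order, and the slope changes by at least $[g(\mathcal K)-I_A(s_c)]/|s_c|$.

***First-order transition and hysteresis in the driven chain—*** Consider $L=2n\ge4$ spins with

$$H=\sum_{j=1}^{L-1}\left[\epsilon\left(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+\right)+\Delta\,\sigma_j^z\sigma_{j+1}^z\right]$$

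and jump operators $\sqrt\gamma\,\sigma_1^+$ and $\sqrt\gamma\,\sigma_L^-$. Up spins count as particles. The observable is the half-chain von Neumann entropy $S$, with time average $E$. The example of [1] has $L=4$, $\epsilon=1$, $\Delta=4$ and $\gamma=2$. We fix $L$ and arbitrary $\Delta,\gamma>0$, and take $\epsilon$ small.

This chain is known to form two oppositely polarised domains and to relax slowly [10,11]. The relevant rate is the decay rate of a domain wall displaced by one site from the centre,

$$\Gamma=\frac{\gamma\,\epsilon^{L-2}}{(4\Delta)^{L-4}\,(4\Delta^2+\gamma^2/4)}\,[1+O(\epsilon)].\tag{1}$$

The two possible displacements combine into the Bell state

$$|\Phi\rangle=|{\uparrow}^{\,n-1}\rangle\,\frac{|{\uparrow\uparrow}\rangle-|{\downarrow\downarrow}\rangle}{\sqrt2}\,|{\downarrow}^{\,n-1}\rangle ,$$

which for $L=4$ is the entangled initial state used in [1].

**Theorem 2.** *Fix an even $L\ge4$, $\Delta>0$, $\gamma>0$ and $K\ge4$. For all sufficiently small $\epsilon>0$, the following statements hold on the window $|s|\le K\Gamma$. The error terms refer to $\epsilon\to0$ and are uniform in the initial law.*

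*(i) All laws supported on states of definite particle number have the same free energy $\theta_0$. It is a true limit and is analytic, with $\theta_0=o(\Gamma)$ and $\theta_0'=o(1)$.*

*(ii) For any law $\nu$, either $\theta_\nu=\theta_0$ throughout the window, or there is a single point*

$$s_c\le-[1-o(1)]\,\Gamma/\ln2$$

*such that $\theta_\nu=\theta_0$ for $s\ge s_c$ and $\theta_\nu>\theta_0$ for $s<s_c$. At $s_c$, the entanglement $-\theta_\nu'$ jumps by at least $\Gamma/(2|s_c|)-o(1)$.*

*(iii) For the initial state $\Phi$ the transition occurs, and*

$$s_c=-[1+o(1)]\frac{\Gamma}{\ln2},\qquad \theta_\Phi(s)=\max\{0,\,-s\ln2-\Gamma\}+o(\Gamma).$$

*The jump of the entanglement is $\ln2+o(1)$.*

*(iv) For Haar-random initial states the transition occurs, with*

$$1-o(1)\le\frac{|s_c|\ln2}{\Gamma}\le2+o(1).$$

*It also occurs for a suitable product state, with $|s_c|\ln2/\Gamma\to1$.*

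These are exact singularities of a finite system with a unique stationary state. Their origin is the coherence between different particle numbers. Trajectories eventually lose this coherence, a process known as charge sharpening [12], and cannot recreate it.

The two components of $\Phi$ decay at the same rate $\Gamma$. A jump-free stretch therefore preserves the entanglement $\ln2$ at a cost $\Gamma$ per unit time. The main difficulty is to show that no other many-body trajectory does better on this scale.

By (i) and (iv), initial entanglement is neither sufficient nor necessary for the transition. At the transition in (iii), the cost is $[1+o(1)]\Gamma$. This asymptotically equals the purification rate within a sector of fixed particle-number parity, so Theorem 1(c) is sharp.

***Coexistence and population dynamics—*** Two consequences follow, both proved in S5.

First, starting from $\Phi$, every level $0<e<\ln2$ is reached with probability

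$$\mathbb P(E\ge e)=\exp\left\{-\tau\Gamma\left[\frac{e}{\ln2}+o(1)\right]\right\},\tag{2}$$

where $\tau\to\infty$ is taken before $\epsilon\to0$. This is the linear rate function of phase coexistence. It is realised by a single entangled stretch at the beginning of the trajectory. From a state of definite particle number, the corresponding rate divided by $\Gamma$ diverges as $\epsilon\to0$.

Second, consider cloning with exact propagation, unbiased resampling and any fixed population size. As $\tau\to\infty$, its estimate is almost surely at most $\theta_0(s)$, whatever the initial state. At fixed population, longer runs thus lose the entangled phase, although that phase persists in the true free energy.

***Outlook—*** We have shown that entanglement fluctuations in a finite open system can have a first-order transition and permanent memory of the initial state. The purification rate sets the minimal cost of both.

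Several questions remain open. Our threshold on $\epsilon$ depends on $L$ and is not computed, so the numerical point $\epsilon=1$ of [1] is not certified. Beyond $s_c$ we have not proved that the upper limit defining $\theta_\nu$ is a limit, although the lower limit obeys the same asymptotic bounds. We have not determined the constant in (iv) for Haar-random states, nor excluded further transitions at $|s|\gg\Gamma$.

---

# SUPPLEMENTAL MATERIAL

## S1. Proof of the purification barrier

We work on spaces of Hölder functions, as in [6], but at finite bias. Let $[w]_\alpha$ denote the Hölder seminorm for the distance $D$. Take $0<\alpha<1$ with $[f]_\alpha<\infty$, and put $s_\alpha=s/(1-\alpha)$. The operators

$$\mathcal T_tw(\psi)=\mathbb E_\psi\left[e^{-sO_t}w(\psi_t)\right]$$

form a positive semigroup. For either free energy, convexity gives

$$I(s)=\lim_{\alpha\downarrow0}\frac{(1-\alpha)\theta(s_\alpha)-\theta(s)}{\alpha}.\tag{S1}$$

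### S1.1 Two estimates

For any two states $\psi,\phi$, we claim that

$$|\mathcal T_tw(\psi)-\mathcal T_tw(\phi)|\le\left[p_t^\alpha\,\mathcal Z_t(s_\alpha,\phi)^{1-\alpha}[w]_\alpha+c_t\|w\|_\infty\right]D(\psi,\phi)^\alpha,\tag{S2}$$

where $c_t=e^{|s|t\|f\|_\infty}(2+|s|t[f]_\alpha)$.

Drive both states with the same record, and let $m_t=\min(\|W\psi\|^2,\|W\phi\|^2)$. Replacing either probability density by $m_t$ removes a mass of at most $D(\psi,\phi)$, because measurements contract the trace distance. This accounts for the term $2$ in $c_t$.

For $r\le t$, the integral of $m_t$ over the part of the record after time $r$ is at most $m_r\le\|W_r\psi\|\|W_r\phi\|$. Hence

$$\int d\omega\,m_t\,D(\psi_r,\phi_r)\le p_r\,D(\psi,\phi).$$

Now write the difference of the two integrands as

$$\left(e^{-sO_t[\psi]}-e^{-sO_t[\phi]}\right)w(\psi_t)+e^{-sO_t[\phi]}\,[w(\psi_t)-w(\phi_t)].$$

Jensen's inequality and $p_r\le1$ bound the first term by the remaining part of $c_t$. Hölder's inequality with exponents $1/\alpha$ and $1/(1-\alpha)$, together with $m_t\le\|W\phi\|^2$, bounds the second. This proves (S2).

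Next, let a set $A'$ contain a basis $\{\phi_i\}$ of $\mathcal K$, whose trajectories lie almost surely in $A'$ at time $t$. For a unit vector $\psi\in\mathcal K$, we have $\|W\psi\|\le c\max_i\|W\phi_i\|$, with $c$ depending only on the basis. Choosing the maximising index gives

$$\|W\psi\|^2D(\psi_t,A')\le c\sum_i\|W\psi\wedge W\phi_i\|.$$

Thus $\mathbb E_\psi D(\psi_t,A')\le c\,p_t(\mathcal K)$, after enlarging $c$. By Hölder's inequality,

$$\mathcal T_t\left[D(\cdot,A')^\alpha\right](\psi)\le c\,p_t(\mathcal K)^\alpha\,\mathcal Z_t(s_\alpha,\psi)^{1-\alpha}.\tag{S3}$$

Any nonempty set that trajectories occupy at arbitrarily late times spans $\mathcal H$, because the averaged state converges to a state of full rank. In particular, $A$ spans $\mathcal H$.

### S1.2 Part (a)

Since $I_A(s)<g$, Eq. (S1) allows us to choose $\alpha$ such that

$$k_t=e^{-t\theta_A(s)}\,p_t^\alpha\,\sup_A\mathcal Z_t(s_\alpha,\cdot)^{1-\alpha}\longrightarrow0 .$$

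Fix $t$ with $k_t<1$, and set $M=e^{-t\theta_A(s)}\mathcal T_t$. By (S2), on $C^\alpha(A)$,

$$[Mw]_\alpha\le k_t[w]_\alpha+c\|w\|_\infty .$$

We use two standard results.

- Hennion [13]: an inequality of this form bounds the essential spectral radius by $k_t$, provided the operator is also bounded in the weaker norm and the unit ball is precompact in that norm. Here precompactness follows from the Arzelà–Ascoli theorem.
- Nussbaum [14]: if an operator preserves a closed total cone and its spectral radius exceeds its essential spectral radius, then the spectral radius is an eigenvalue with an eigenvector in the cone.

The spectral radius of $M$ in the supremum norm equals one, by the definition of $\theta_A$. Its spectral radius on $C^\alpha(A)$ is therefore at least one. The two results give a nonzero eigenfunction $h\ge0$ whose eigenvalue is at least one. The supremum norm then forces $Mh=h$.

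We claim that a nonnegative fixed function $h\in C^\alpha(A)$ that vanishes somewhere is identically zero. Its zero set $A'$ is invariant at the times $jt$, and so spans $\mathcal H$. Since $h\le[h]_\alpha D(\cdot,A')^\alpha$, Eq. (S3) gives

$$h=M^jh\le c\,k_{jt}\longrightarrow0 .$$

Our eigenfunction is therefore strictly positive. Comparing the constant function with $h$ proves the two-sided bound in (a).

If $h'$ is another real fixed function, the claim applied to $h'-\min(h'/h)\,h$ shows that $h'\propto h$. There is no Jordan block, because the powers of $M$ are bounded in the supremum norm. The eigenvalue is thus simple and isolated.

Expanding $e^{-sO_t}$ in powers of $s$, and estimating each term as in (S2), shows that $\mathcal T_t$ is an entire operator-valued function of $s$. The eigenvalue and eigenfunction therefore continue analytically. For nearby real $s'$, the eigenfunction remains strictly positive, so its eigenvalue for $\mathcal T_t$ is $e^{t\theta_A(s')}$. This proves (a).

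### S1.3 Parts (b) and (c)

Extend $h$ to all states by

$$\bar h(\psi)=\max\Big\{0,\ \max_{\phi\in A}\left[h(\phi)-R\,D(\psi,\phi)^\alpha\right]\Big\}.$$

For $R\ge[h]_\alpha$, this function equals $h$ on $A$, and satisfies $[\bar h]_\alpha\le R$ and $\|\bar h\|_\infty=\|h\|_\infty$. For $\phi\in A$, Eq. (S2) gives

$$M\bar h(\psi)\ge h(\phi)-(k_tR+c\|h\|_\infty)\,D(\psi,\phi)^\alpha .$$

Taking $R$ large, we obtain $M\bar h\ge\bar h$ everywhere.

The function $\bar h$ is positive near $A$. Moreover, $\mathbb E_\nu D(\psi_r,A)\le c\,p_r\to0$, because $g>I_A(s)\ge0$. Hence $\int\mathcal T_r\bar h\,d\nu>0$ for some $r$. Iterating $M\bar h\ge\bar h$ proves (b).

For (c), put $w=\bar h+D(\cdot,A)^\alpha$. This function is bounded above and below by positive constants. The difference $Mw-w$ vanishes on $A$, and by (S2) it is at most $c\,D(\cdot,A)^\alpha$. Therefore

$$M^jw\le w+c\sum_{i<j}M^i\left[D(\cdot,A)^\alpha\right].$$

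Integrate against $\nu$, and use (S3) and the concavity of $x^{1-\alpha}$. This gives

$$\theta_\nu(s)\le\max\left\{\theta_A(s),\ (1-\alpha)\theta_\nu(s_\alpha)-\alpha g(\mathcal K)\right\}$$

for every sufficiently small $\alpha$. If $\theta_\nu(s)>\theta_A(s)$, the second entry must bound $\theta_\nu(s)$. Letting $\alpha\downarrow0$ in (S1) yields $I_\nu(s)\ge g(\mathcal K)$. ∎

## S2. Irreducibility and slow modes of the chain

From now on, constants may depend on $L,\Delta,\gamma$, but not on $\epsilon$. Put

$$a=\sigma_1^+,\qquad b=\sigma_L^-,\qquad B=a^\dagger a+b^\dagger b,\qquad H_{\rm eff}=H-\frac{i\gamma}2B .$$

Let $U$ reflect the chain and flip all spins. It commutes with $H_{\rm eff}$ and exchanges $a$ and $b$.

### S2.1 Irreducibility

Let $\phi\ne0$ have a definite particle number smaller than $L$. We claim that $aV_t\phi\ne0$ except at isolated times.

Otherwise, by analyticity, the vectors $V_t\phi$ span an $H_{\rm eff}$-invariant subspace annihilated by $a$. Among the configurations occurring in this subspace, choose ${\uparrow}^j{\downarrow}\bar x$ with $j$ minimal, so that $j\ge1$. Apply $H_{\rm eff}$ to a vector containing this configuration. The result has a nonzero component on ${\uparrow}^{j-1}{\downarrow}{\uparrow}\bar x$, a contradiction.

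Repeated injections at generic times therefore fill the component of lowest particle number of any vector, and annihilate its other components. Every nonzero invariant subspace thus contains $|{\uparrow}^L\rangle$. Its orthogonal complement is invariant under $H_{\rm eff}^\dagger$ and $b^\dagger=\sigma_L^+$. If the complement were nonzero, the same argument from the right end would put $|{\uparrow}^L\rangle$ in it as well. Hence the process is irreducible.

### S2.2 Slow modes

Let $|+\rangle,|0\rangle,|-\rangle,|\times\rangle$ be the configurations whose first $n-1$ spins are up, whose last $n-1$ spins are down, and whose central pairs are ${\uparrow\uparrow},{\uparrow\downarrow},{\downarrow\downarrow},{\downarrow\uparrow}$, respectively.

At $\epsilon=0$, the operator $H_{\rm eff}$ is diagonal, with entries

$$\mathcal E_x=\Delta\left(L-1-2\,\#\text{walls}(x)\right)-i\gamma B_x/2 .$$

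The entries of $+,0,-$ are simple eigenvalues within their particle-number sectors. For $L=4$, so is the entry of $\times$. These configurations continue analytically to normalised eigenvectors $v_k=|k\rangle+O(\epsilon)$, with $v_-=Uv_+$. Let $\mathcal S$ be their span, which includes $v_\times$ only when $L=4$.

A configuration at distance $m$ hops from $k$ has amplitude $O(\epsilon^m)$ in $v_k$. In $v_+$, the shortest way to occupy site $L$ is to move the last particle $n-1$ times. There are $n-2$ energy denominators equal to $4\Delta$, followed by one equal to $2\Delta+i\gamma/2$. Thus

$$bv_+=\frac{\epsilon^{n-1}}{(4\Delta)^{n-2}(2\Delta+i\gamma/2)}\,|0\rangle+O(\epsilon^n),\qquad av_+,\ av_0,\ bv_0=O(\epsilon^n).$$

For $L=4$, one also has

$$av_\times=\frac{\epsilon}{-2\Delta+i\gamma/2}\,|+\rangle+O(\epsilon^2),$$

and $U$ gives the remaining relations.

The squared norm of an eigenvector $v$ decays at the rate $\gamma\langle v|B|v\rangle$. We define $\Gamma$ as this rate for $v_\pm$, which gives Eq. (1). The rate is $o(\Gamma)$ for $v_0$ and $[2+o(1)]\Gamma$ for $v_\times$.

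Up to errors $O(\epsilon\sqrt\Gamma)$, the two jump operators act on $\mathcal S$ by the rules

$$\sqrt\gamma\,a:\ v_-\mapsto v_0,\ \ v_\times\mapsto v_+;\qquad \sqrt\gamma\,b:\ v_+\mapsto v_0,\ \ v_\times\mapsto v_- .\tag{S4}$$

Each listed amplitude has modulus $\sqrt\Gamma$, and all other amplitudes vanish at this order.

## S3. Relaxation of every state to the slow modes

Configurations with several large domains can also be long-lived. The next lemma shows that none of them competes with $\mathcal S$.

**Lemma 1.** *Let $Q$ project onto $\mathcal S^\perp$. There are times $t_1=o(1/\Gamma)$ such that*

$$\sup_{\|\psi\|=1}\int d\omega\,\|QW_{t_1}\psi\|^2\longrightarrow0 .$$

For a configuration $x$, let $l(x)$ be its number of leading up spins and $r(x)$ its number of trailing down spins. Put $\ell=\min(l,r)$. Introduce the partial magnetisations $m_k=\sum_{j\le k}\sigma_j^z$, with $m_0=0$, and define

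$$u(x)=\max_{0\le k\le L}m_k,\qquad d(x)=u(x)-m_L .$$

Then $l\le u$ and $r\le d$. The symmetry $U$ exchanges $l$ with $r$, and $u$ with $d$. We will show that the dominant flow of probability increases $(u+1)(d+1)$ until the state reaches the central configurations.

### S3.1 An almost conserved height

We use the quantum-group symmetry of Pasquier and Saleur [15], in a limit related to Kashiwara's crystal bases [16]. The facts we need are verified below.

Define $q\in(0,1)$ by $q+q^{-1}=4\Delta/\epsilon$, so that $q\asymp\epsilon$. Set

$$F=\sum_jq^{-m_{j-1}}\sigma_j^+,\qquad \Delta_q=2\Delta-\epsilon q .$$

Add the field $\frac12\Delta_q(\sigma_j^z-\sigma_{j+1}^z)$ to each bond of $H$. The sum of the new bond terms is $H-\Delta_qB$, up to a constant. Each equals $\Delta$ on the span of

$$|{\uparrow\uparrow}\rangle,\qquad |{\uparrow\downarrow}\rangle+q|{\downarrow\uparrow}\rangle,\qquad |{\downarrow\downarrow}\rangle .$$

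This span contains the ranges of the two-site operators $F$ and $F^\dagger$. It follows that $[H-\Delta_qB,F]=0$.

In $F^\dagger F-q^{-2}FF^\dagger$, the terms involving two different sites cancel, and the others telescope. Thus

$$C:=F^\dagger F+\frac{q^{-2m_L}}{1-q^2}=q^{-2}FF^\dagger+\frac1{1-q^2}.\tag{S5}$$

The operator $C$ commutes with $H-\Delta_qB$ and with the particle number.

We next show that, with $\Lambda|x\rangle=q^{-u(x)}|x\rangle$,

$$c^{-1}\Lambda^2\le C\le c\,\Lambda^2\tag{S6}$$

for small $q$. As $q\to0$, the operator $\Lambda^{-1}C\Lambda^{-1}$ tends to $F_0^\dagger F_0+\Pi$. Here $\Pi$ projects onto $d=0$. The operator $F_0$ sums over the positions $k<L$ where $m_k=u$, and flips the down spin at $k+1$. It suffices to prove that this limit is positive definite.

A vector in its kernel contains only configurations with $d\ge1$. For these, flipping after the last maximum raises $u$ by one, while flipping after any earlier maximum raises it by two. The first operation is injective, since the flipped site is the first maximum of the new configuration.

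Let $u_0$ be the smallest height occurring in the vector. Its image under $F_0$ then has a nonzero component at height $u_0+1$. The kernel is therefore trivial, which proves (S6).

Now fix a particle-number sector and an integer $u_*$. In this sector, define

$$\eta=q^{1-2u_*},\qquad G=(C+\eta)^{-1},\qquad X=CG=1-\eta G,$$

and set $X=0$ on the other sectors. For a configuration $x$ in the sector, Eq. (S6) and the operator monotonicity of the inverse give

$$\|G^{1/2}x\|\le c\min\left(q^{u(x)},q^{u_*-1/2}\right).\tag{S7}$$

Together with $0\le X\le\min(1,C/\eta)$, this shows that

$$Xx\to x\ \text{ if }u(x)\ge u_*,\qquad Xx\to0\ \text{ if }u(x)<u_* .\tag{S8}$$

We also need the commutator with the boundary. The first form of (S5) gives $[aa^\dagger,C]=F^\dagger a-a^\dagger F$. Since $\|FG^{1/2}\|\le1$ and $\|G^{1/2}\|\le\eta^{-1/2}$, we obtain

$$\|[aa^\dagger,X]x\|=\eta\,\|G[aa^\dagger,C]Gx\|\le2\|G^{1/2}x\| .$$

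At the right end, use the second form of (S5). The commutator $[b^\dagger b,q^{-1}F^\dagger]$ has norm at most $q^{-m_L}$ on the sector. The same calculation gives

$$\|[b^\dagger b,X]x\|\le2q^{-m_L}\|G^{1/2}x\| .$$

Combining these bounds with (S7),

$$\|[B,X]x\|\le c\left(q^{u(x)}+q^{d(x)}\right)\min\left(1,q^{u_*-u(x)-1/2}\right).$$

If $\ell(x)\ge1$, then $Bx=0$ and $BXx=[B,X]x$. If $\ell(x)=0$, we use (S8) instead. Since $\ell\le\min(u,d)$, in both cases

$$\epsilon^{-\ell(x)}\|BXx\|\ \text{ is bounded, and tends to zero if }u(x)<u_* .\tag{S9}$$

### S3.2 Proof of Lemma 1

Let $\rho_t$ evolve from the maximally mixed state, and put

$$\kappa=\epsilon^{2n-3},\qquad \rho=\kappa\int_0^\infty e^{-\kappa t}\rho_t\,dt,\qquad \zeta=\sum_x\epsilon^{2\ell(x)}\rho_{xx}.$$

The state $\rho$ is invariant under $U$, and $\mathcal L\rho=\kappa(\rho-\rho_0)=O(\kappa)$. We claim that $\zeta=O(\kappa)$.

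Suppose instead that $\zeta/\kappa\to\infty$ along a sequence $\epsilon\to0$. Passing to a subsequence, the limits

$$R_{xy}=\lim\epsilon^{\ell(x)+\ell(y)}\rho_{xy}/\zeta$$

exist, and form a positive semidefinite matrix of trace one. Call $x$ *active* if $R_{xx}>0$. The row and column of an inactive configuration vanish. Every active configuration has $\ell\le n-2$, because $\epsilon^{2n-2}/\zeta\to0$.

Write $z\sim x$ when two configurations differ by one hop. Entries of $\rho$ between configurations with $\ell=0$ are $O(\zeta)$. The matrix elements of $\mathcal L\rho$ therefore give

$$(\mathcal E_y-\overline{\mathcal E_x})\rho_{yx}+\epsilon\sum_{z\sim y}\rho_{zx}-\epsilon\sum_{z\sim x}\rho_{yz}=O(\zeta+\kappa).\tag{S10}$$

*Step 1: an active configuration feeds the boundary.* Let $x={\uparrow}^j{\downarrow}\bar x$ be active, with $j=\ell(x)$. If $j\ge1$, put $y={\uparrow}^{j-1}{\downarrow}{\uparrow}\bar x$, so that $\ell(y)=j-1$.

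Every neighbour of $y$ other than $x$ has $\ell\le j-1$. Every neighbour of $x$ has $\ell\le j+1$. Multiplying (S10) by $\epsilon^{2j-1}/\zeta$ and taking the limit gives

$$(\mathcal E_y-\overline{\mathcal E_x})R_{yx}+R_{xx}-\sum_{z\sim x,\ \ell(z)=j+1}R_{yz}=0 .$$

Since $R_{xx}>0$, the row of $y$ cannot vanish. Hence $y$ is active, and by iteration so is ${\downarrow}{\uparrow}^j\bar x$. The configuration $x_*={\uparrow}^{j+1}\bar x$ consequently satisfies

$$\lim\,(a\rho a^\dagger)_{x_*x_*}/\zeta>0 .\tag{S11}$$

This also holds when $j=0$.

*Step 2: the sector of $x_*$ contains an active configuration with $u\ge u(x_*)$.* Suppose it does not. Construct $X$ in this sector, with $u_*=u(x_*)$. Since $[X,H]=\Delta_q[X,B]$, the relation $\operatorname{tr}(X\mathcal L\rho)=O(\kappa)$ implies

$$\operatorname{tr}\left[X(a\rho a^\dagger+b\rho b^\dagger)\right]\le c\,|\operatorname{tr}(BX\rho)|+O(\kappa).$$

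By (S8), every limit point of $X$ is a positive operator that fixes $x_*$. It therefore dominates $|x_*\rangle\langle x_*|$. By (S11), the left side is at least a positive constant times $\zeta$.

On the other hand, $B$ vanishes unless $\ell=0$, so

$$\frac{\operatorname{tr}(BX\rho)}{\zeta}=\sum_z\sum_{y:\,\ell(y)=0}\left[\epsilon^{-\ell(z)}(BX)_{yz}\right]\left[\frac{\epsilon^{\ell(z)}\rho_{zy}}{\zeta}\right],$$

where $z$ runs over the sector. Both factors are bounded. If $u(z)<u_*$, the first tends to zero by (S9). If $u(z)\ge u_*$, the second tends to zero because $z$ is inactive. The sum thus tends to zero, a contradiction.

*Step 3: an extremal configuration.* Choose an active $x$ that maximises $(u+1)(d+1)$. By symmetry, we may assume that $j=l(x)\le r(x)$. Write $x={\uparrow}^j{\downarrow}\bar x$, and let $m=\max_{k>j}m_k\ge j-1$. Then $u(x)=\max(j,m)$ and $u(x_*)=m+2$.

- If $m\ge j$, passing from $x$ to $x_*$ changes $(u,d)$ to $(u+2,d)$.
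- If $m=j-1$, it changes $(u,d)$ to $(u+1,d-1)$. In this case, $L-j>j$ and $r(x)\ge j$ give $m_L+j=m_{L-j}\le j-1$. Since $m_L$ is even, $m_L\le-2$, and hence $d\ge u+2$.

In both cases, $(u+1)(d+1)$ increases strictly. Within a sector, this product increases with $u$. Step 2 therefore supplies an active configuration that exceeds the maximum. This contradiction proves $\zeta=O(\kappa)$.

*Step 4: conclusion.* Every configuration with $\ell\le n-2$ now has weight $O(\kappa\,\epsilon^{-2(n-2)})=O(\epsilon)$. Only $+,0,-,\times$ remain.

For $n\ge3$, apply (S10) to $x=\times$ and $y={\uparrow}^{n-2}{\downarrow}{\uparrow}{\uparrow}{\downarrow}^{n-1}$. Their unperturbed energies are equal and real. The configuration $y$, and all its neighbours other than $x$, have $\ell\le n-2$. Hence

$$\rho_{\times\times}=O(\sqrt\epsilon)+O(\kappa/\epsilon)\longrightarrow0 .$$

Thus $\operatorname{tr}(Q\rho)\to0$ for every $n\ge2$. It follows that $\operatorname{tr}(Q\rho_{t_1})\to0$ for some $t_1\le1/\kappa=o(1/\Gamma)$. Since $|\psi\rangle\langle\psi|\le2^L\rho_0$, the lemma follows. ∎

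## S4. Entanglement and purification on the slow time scale

Let $A_0$ be the closed invariant set of states with definite particle number. Write $\theta_0=\theta_{A_0}$, and let $\theta_{\rm all}$ denote the free energy of the set of all states.

**Lemma 2.** *For each fixed $\sigma\ge0$,*

$$\theta_{\rm all}(-\sigma\Gamma)\le\Gamma\max\{0,\sigma\ln2-1\}+o(\Gamma),\qquad \theta_0(-\sigma\Gamma)=o(\Gamma).$$

*Moreover, $g\ge[\tfrac12-o(1)]\Gamma$. For either subspace $\mathcal K$ of fixed particle-number parity, $g(\mathcal K)\ge[1-o(1)]\Gamma$.*

Throughout the proof, $T=t/\Gamma$ with $t\ge1$ fixed. We first send $\epsilon\to0$, and then $t\to\infty$.

For initial vectors in $\mathcal S$, the rules (S4) allow at most two jumps. The map $\phi\mapsto(W\phi)_\omega$ is an isometry into $L^2(d\omega;\mathcal H)$, so later evolution does not amplify errors. Decomposing according to the first jump, the errors $O(\epsilon\sqrt\Gamma)$ in (S4) contribute $O(\epsilon\sqrt t)$ in this norm. Thus (S4) describes the record-resolved vector up to $o(1)$, uniformly for times $r\le T$.

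### S4.1 Entanglement

Start from a unit vector $\phi=\sum_kc_kv_k\in\mathcal S$, with $c_\times=0$ if $L>4$. Let $\tau_1$ be the first jump time and $P(r)=\|V_r\phi\|^2$.

After a jump, the rules (S4) leave the vector in $\operatorname{span}(v_0,v_+)$ or in $\operatorname{span}(v_0,v_-)$. These spaces are within $O(\epsilon)$ of spaces consisting of product states across the central cut. By continuity of $S$,

$$\mathbb E\left[\Gamma\int_{\min(\tau_1,T)}^TS(\psi_r)\,dr\right]=o(1).$$

Before the jump, the state is within $O(\epsilon)$ of a state in which only the two central spins vary. A two-qubit pure state has entropy at most $\ln2$ times its concurrence. As for local monitoring of two qubits [17], the unnormalised concurrence decays exponentially. Explicitly, the decay rates in S2.2 give

$$S(\psi_r)\le\ln2\cdot\min\left\{1,\ \frac{2(|c_+c_-|+|c_0c_\times|)\,e^{-\Gamma r}}{P(r)}\right\}+o(1).\tag{S12}$$

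The prefactor $2(|c_+c_-|+|c_0c_\times|)$ is at most $1+o(1)$.

The variable $\xi=-\ln P(\tau_1)$ is exponentially distributed with mean one, and $P(r)\ge e^{-\xi}$ for $r\le\tau_1$. Therefore

$$\Gamma\int_0^{\min(\tau_1,T)}S(\psi_r)\,dr\le\ln2\,[\min(t,\xi)+1]+o(1).$$

Putting $\beta=\sigma\ln2$ and averaging over $\xi$, we find

$$\mathcal Z_T(-\sigma\Gamma,\phi)\le e^\beta(1+t)\,e^{t\max(0,\beta-1)}+o(1).\tag{S13}$$

If $\phi$ has definite particle number, then $c_+c_-=0$. The remaining term in (S12) is controlled by

$$\int_0^\infty\frac{2|c_0c_\times|e^{-x}}{|c_0|^2+|c_\times|^2e^{-2x}}\,dx\le\pi .$$

In this case,

$$\mathcal Z_T(-\sigma\Gamma,\phi)\le e^{\pi\beta}+o(1).\tag{S14}$$

Now start from an arbitrary state. By Lemma 1, at time $t_1$ its mean distance from $\mathcal S$ is $o(1)$. The weight accumulated until then is $1+o(1)$.

Apply (S2) with $w=1$. Its constant $c_T$ stays bounded, since $|s|T=\sigma t$. It follows that (S13) also bounds $\mathcal Z_{t_1+T}$ for every initial state. Projection onto $\mathcal S$ preserves the particle number, so (S14) likewise bounds $\mathcal Z_{t_1+T}$ on $A_0$.

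Submultiplicativity gives

$$\theta_A\le\frac{\ln\sup_A\mathcal Z_{t_1+T}}{t_1+T}.$$

Taking the two limits, and using $\theta_0(-\sigma\Gamma)\ge0$, proves the first two assertions.

### S4.2 Purification

For $k\ne k'$, bound $\|Wv_k\wedge Wv_{k'}\|$ by $\|Wv_k\|\|Wv_{k'}\|$, and use (S4).

The jump-free record contributes at most $e^{-t/2}+o(1)$. For the pairs of equal parity, $(+,-)$ and $(0,\times)$, it contributes $e^{-t}+o(1)$.

Only the pairs $(\times,\pm)$ share a record containing a jump. Their additional contribution is

$$\int_0^te^{-3x/2}e^{-(t-x)/2}\,dx+o(1)\le e^{-t/2}+o(1).$$

Expanding in the basis $v_k\wedge v_{k'}$ gives

$$p_T(\mathcal S)\le c\,e^{-t/2}+o(1),\qquad p_T(\mathcal S\cap\mathcal K)\le c\,e^{-t}+o(1),$$

where $\mathcal K$ is either parity subspace and $c$ is independent of $t$.

For arbitrary initial vectors, insert $1=(1-Q)+Q$ at time $t_1$. Terms containing $Q$ contribute $o(1)$, by Lemma 1 and the Cauchy–Schwarz inequality. The same bounds therefore hold for $p_{t_1+T}$ and $p_{t_1+T}(\mathcal K)$, respectively.

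Each $W$ maps a parity subspace into a parity subspace. Hence the maximum of $p_t(\mathcal K)$ over the two parities is submultiplicative, as is $p_t$. Taking logarithms and the two limits completes the proof. ∎

## S5. Proof of Theorem 2 and its consequences

### S5.1 Parts (i) and (ii)

Apply Lemma 2 with $\sigma=2K$. Convexity and $S\ge0$ give $\theta_0=o(\Gamma)$ on $|s|\le2K\Gamma$. On the smaller window $|s|\le K\Gamma$, its slopes are then $o(1)$, and

$$I_{A_0}=o(\Gamma)<g .$$

Theorem 1(a) proves (i). Theorem 1(b) gives $\theta_\nu\ge\theta_0$ for every $\nu$, and shows that the limit exists wherever equality holds.

For $s\ge0$, the function $\theta_\nu$ is nonincreasing. Hence

$$I_\nu(s)\le-\theta_\nu(s)\le-\theta_0(s)=o(\Gamma),$$

and Theorem 1(c) forces $\theta_\nu=\theta_0$.

For negative bias, write

$$\lambda=-s,\qquad \vartheta(\lambda)=\theta_\nu(-\lambda),\qquad \vartheta_0(\lambda)=\theta_0(-\lambda)\ge0 .$$

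Wherever $\vartheta>\vartheta_0$, Theorem 1(c) bounds the right derivative:

$$\vartheta_+'(\lambda)\ge\frac{g(\mathcal K)}{\lambda}\ge\frac{1/2-o(1)}{K}.$$

This exceeds every slope of $\vartheta_0$ in the window. By convexity, the set where $\vartheta>\vartheta_0$ is therefore empty or an interval $(\lambda_c,K\Gamma]$. In the latter case, right continuity of $\vartheta_+'$ gives

$$\vartheta_+'(\lambda_c)\ge g(\mathcal K)/\lambda_c .\tag{S15}$$

In particular $\lambda_c>0$, since the slopes are bounded by $\max S$. The left derivative at $\lambda_c$ is $\vartheta_0'(\lambda_c)=o(1)$.

Set $\lambda_*=\Gamma/\ln2$. If $\lambda_c<\lambda_*$, Lemma 2 and (S15) imply

$$o(\Gamma)\ge\vartheta(\lambda_*)\ge(\lambda_*-\lambda_c)\,g/\lambda_c .$$

Thus $\lambda_c\ge[1-o(1)]\lambda_*$. Together with (S15) and the bound on $g$, this proves (ii).

### S5.2 Parts (iii) and (iv)

Every eigenvector of $H_{\rm eff}$ in a particle-number sector, other than the $v_k$, decays much faster than $\Gamma$. Indeed, an eigenvector with rate $O(\Gamma)$ survives until $t_1$ with probability $1-o(1)$. By Lemma 1, it is within $o(1)$ of $\mathcal S$. Its eigenvalue must then approach one of the simple unperturbed eigenvalues of S2.2, so it is one of the $v_k$.

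Let $\mathsf e_k$ be the eigenvalue of $v_k$. By symmetry, $\mathsf e_+=\mathsf e_-$. At fixed small $\epsilon$, it follows that

$$V_r\psi=c_0e^{-i\mathsf e_0r}v_0+e^{-i\mathsf e_+r}\left(c_+v_++c_-v_-+\delta_r\right),\tag{S16}$$

where $\delta_r\to0$ as $r\to\infty$, uniformly in unit vectors $\psi$. Since $H_{\rm eff}$ is a symmetric matrix, $c_k=v_k^{\mathsf T}\psi/v_k^{\mathsf T}v_k$.

Suppose that $c_0=0$ and $|c_+|=|c_-|\ne0$. The jump-free record then has probability of order $e^{-\Gamma\tau}$, and its entanglement at late times is $\ln2+o(1)$. Consequently,

$$\liminf_{\tau\to\infty}\frac1\tau\ln\mathcal Z_\tau(-\lambda,\psi)\ge\lambda[\ln2-o(1)]-\Gamma .\tag{S17}$$

The transition must therefore occur, and (ii) gives $\lambda_c=[1+o(1)]\lambda_*$.

*Bell state.* For $\Phi$, we have $c_0=0$ and $c_-=-c_+\ne0$. Equation (S17), Lemma 2 and (ii) give the stated form of $\theta_\Phi$.

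The state $\Phi$ has definite parity. Choosing its parity subspace in (S15) gives a jump of at least $\ln2-o(1)$. Conversely, convexity and Lemma 2 give

$$\vartheta_+'(\lambda_c)\le\frac{\vartheta(2\lambda_*)-\vartheta(\lambda_c)}{2\lambda_*-\lambda_c}\le\ln2+o(1).$$

This proves (iii).

*Product state.* Consider the normalisation of

$$|{\uparrow}^{\,n-1}\rangle\left(z|{\uparrow}\rangle+|{\downarrow}\rangle\right)\left(z^{-1}|{\uparrow}\rangle+|{\downarrow}\rangle\right)|{\downarrow}^{\,n-1}\rangle .$$

It has $c_+=c_-\ne0$. It also has $c_0=0$ if

$$z^2=-\frac{\langle\times|v_0\rangle}{\langle0|v_0\rangle}=-\frac{\epsilon}{4\Delta}+O(\epsilon^2).$$

Equation (S17) therefore applies to this state.

*Haar-random states.* Fix a small $\epsilon$, and consider the event

$$|c_+|\ge\epsilon,\qquad |c_-/c_+-1|\le\epsilon,\qquad |c_0|\le\epsilon^2e^{-\Gamma\tau/2}.$$

The three coefficients are linearly independent complex linear functionals of $\psi$. The event therefore has probability at least $c_\epsilon e^{-\Gamma\tau}$, with $c_\epsilon>0$ independent of $\tau$.

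On this event, (S16) shows that the jump-free record has probability at least $c_\epsilon'e^{-\Gamma\tau}$. Its entanglement is $\ln2+O(\sqrt\epsilon)$ from a time independent of $\tau$ until $\tau$. Thus (S17) holds for the Haar average, with $2\Gamma$ in place of $\Gamma$. It follows that $\lambda_c\le[2+o(1)]\lambda_*$, which lies inside the window because $K\ge4$. This proves (iv). ∎

### S5.3 Coexistence and population dynamics

Markov's inequality gives

$$\mathbb P(E\ge e)\le e^{-\lambda e\tau}\mathcal Z_\tau(-\lambda,\psi).$$

Taking $\psi=\Phi$ and $\lambda=\lambda_*$ proves the upper bound in Eq. (2). For the lower bound, require no jumps during an initial interval of length $[e/\ln2+o(1)]\tau$, and use $S\ge0$ afterwards.

For $\psi\in A_0$, take $\lambda=K\Gamma$. The decay rate is then at least $[Ke-o(1)]\Gamma$, and $K$ is arbitrary.

Finally, consider $N_c$ clones propagated independently over steps of fixed length. After each step, they are resampled without bias according to their weights $e^{-s\int S\,dt}$. The free-energy estimate is $\tau^{-1}$ times the logarithm of the product of the mean weights.

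Suppose that, within one step, the running number of injections minus ejections has maximum and minimum differing by $L$. Such a record annihilates all but one particle-number sector, so it sends the state into $A_0$.

The probability of these records is a quadratic form that is block diagonal in the particle number. It is positive definite by S2.1, since every sector state can be filled and then emptied. It is therefore bounded below by some $p>0$. In each step, all clones enter $A_0$ with conditional probability at least $p^{N_c}$, so this almost surely happens eventually.

After that step, the product of the mean weights is an unbiased estimator of a partition function with initial law on $A_0$ [18]. By Theorem 1(a), its conditional expectation is at most $c\,e^{\tau\theta_0(s)}$. Markov's inequality and the Borel–Cantelli lemma show that the upper limit of the free-energy estimate is almost surely at most $\theta_0(s)$. ∎
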